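# Casimir energy of confining large $N$ gauge theories at nonzero coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a small $S^3_R$, the zero-point energies of the hadrons of a large $N$ gauge theory with adjoint matter are known to sum to zero when the 't Hooft coupling $\lambda$ vanishes. We compute the order $\lambda$ term of this sum in closed form, for any number of adjoint fermions and scalars and any Yukawa and quartic couplings of commutator type. It is nonzero in every theory with only gauge interactions, and equals $25\lambda/(1152\pi^2R)$ in Yang-Mills theory. It vanishes in $\mathcal N=4$ super-Yang-Mills theory. We also find the quartic divergence at this order, and show that a conjectured sum rule without $(-1)^F$ fails already at $\lambda=0$ when fermions are present.

---

**Introduction**—Without supersymmetry, nothing obvious makes the zero-point energies of a quantum field theory cancel, and this is the root of the cosmological constant problem. Confining large $N$ gauge theories have infinitely many stable hadrons, so they leave room for cancellations of an unfamiliar kind.

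Başar, Cherman, McGady and Yamazaki found such a cancellation [1]. They placed gauge theories with $n_F$ adjoint Majorana fermions and $n_S$ real adjoint scalars on a sphere of radius $R\ll1/\Lambda$, where there is a weakly coupled confining phase [2]. The Casimir energy $C$ of the $N=\infty$ spectrum came out to be zero, as predicted by temperature reflection ($T$-reflection) [3]. The result has since been obtained with a $(-1)^F$ grading [4], tied to modularity [5], extended to small masses and squashing [6], and studied holographically [7]. Ref. [6] conjectured that the finite part and the quartic divergence both vanish, with or without the grading.

All of these calculations set $\lambda=g_{\rm YM}^2N$ to zero, so they cannot tell whether the cancellation belongs to confinement or to free fields. Order $\lambda$ partition functions were found in [8–10], but to our knowledge the Casimir energy has not been extracted from them. In this paper we show that, through first order in $\lambda$,

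$$
C=\frac{\lambda}{4608\,\pi^2R}\Big[100-19(n_F+n_S)+5Y+Q\Big],\tag{1}
$$

where $Y$ and $Q$ are traces of the Yukawa and quartic couplings, defined below. Since 19 does not divide 100, gauge interactions alone lift the vacuum energy for every matter content.

**Spectral sums**—We set $R=1$ and regulate the sum over single-trace states as in [1,4,6]:

$$
C(\beta)=\tfrac12\sum(-1)^F\omega\,e^{-\beta\omega}.\tag{2}
$$

We first take $N\to\infty$, then expand in $\lambda$, and finally send $\beta\to0$. Following [1], the last step is taken along a ray in $\mathrm{Re}\,\beta>0$ that avoids the Hagedorn singularities. The Casimir energy is the finite part $C=\mathrm{FP}\,C(\beta)$, which we define by a Mellin transform along the ray (compare [11]):

$$
\mathrm{FP}\,F=\mathop{\rm Res}_{s=0}\hat F(s),\qquad \hat F(s)=\int d\beta\,\beta^{s-1}F(\beta).\tag{3}
$$

If $F$ has an expansion in powers of $\beta$, this is its constant term. So (3) agrees with the prescription of [1,6] whenever the latter makes sense. It also discards the oscillating powers of $\beta$ that zeros of $\zeta(s)$ can produce.

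Passing from $F(\beta)$ to $\sum_kc_kF(k\beta)$ multiplies $\hat F$ by $\sum_kc_kk^{-s}$. For the Euler totient this factor is $\zeta(s-1)/\zeta(s)$. Hence

$$
\mathrm{FP}\sum_{k\ge1}\varphi(k)F(k\beta)=\tfrac16\,\mathrm{FP}\,F\tag{4}
$$

whenever $\hat F$ has at most a simple pole at $s=0$.

**Free gauge theories on $S^3_R\times S^1_\beta$**—Label the species by $A$, with helicity $h_A$ and sign $\epsilon_A=(-1)^{2h_A}$. There are $n_h$ species of helicity $h$, where $n_{\pm1}=1$, $n_{\pm1/2}=n_F$ and $n_0=n_S$. With $x=e^{-\beta}$, define

$$
g=\frac{x}{(1-x)^2},\qquad \kappa=\frac{1+x}{1-x},\qquad z_h=g\,x^h(\kappa+2h).
$$

The single-letter partition function of a species is $z_{|h|}$. Let $z=\sum_A\epsilon_Az_{|h_A|}$. Since $z_{-1/2}=z_{1/2}$ and $z_{-1}=z_1-1$,

$$
p:=1-z=-\sum_A\epsilon_Az_{h_A}.\tag{5}
$$

$T$-reflection, $\beta\to-\beta$, sends $z_h$ to $-z_{-h}$. Thus $z_0$, $z_{1/2}$, $z_1-\frac12$ and $p$ are odd in $\beta$.

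The graded single-trace partition function is $-\sum_k\frac{\varphi(k)}k\log p(k\beta)$ [2], so at zero coupling

$$
C_0(\beta)=\tfrac12\sum_k\varphi(k)\,\frac{p'}{p}(k\beta).
$$

The odd function $p'/p$ has no constant term, and (4) gives the known result $\mathrm{FP}\,C_0=0$. Here, as in the counting used in [1], one-letter traces are included, so the gauge group is $U(N)$. Passing to $SU(N)$ subtracts the $\lambda$-independent Casimir energy of the free $U(1)$ fields (compare [7]).

The grading in (2) is essential. Refs. [1,6] also consider the sum without it. That replaces $p$, for odd $k$, by $p_+=1-\sum_Az_{|h_A|}$, and so adds $\sum_{k\,\rm odd}\varphi(k)e(k\beta)$ to $C_0$, where $e=\frac12\partial_\beta\log(p_+/p)$. The function $e$ is odd, so $\hat e$ is regular at $s=0$. But

$$
\sum_{k\ \rm odd}\frac{\varphi(k)}{k^s}=\frac{1-2^{1-s}}{1-2^{-s}}\,\frac{\zeta(s-1)}{\zeta(s)}=-\frac1{6s\log2}+O(1),
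$$

and the ungraded finite part is therefore $-\hat e(0)/(6\log2)$.

Rays just above and just below the real axis give complex conjugate values of $\hat e(0)$, which differ by the residues between the rays. For the upper ray,

$$
\mathrm{Im}\,C_{\rm ungraded}=\frac{\pi}{12\log2}\Big(\frac1{\beta_H}-\sum_j\frac1{\beta_j}\Big).\tag{6}
$$

Here $\beta_H$ is the unique positive zero of the increasing function $p_+$, and the $\beta_j$ are the positive zeros of $p$, with multiplicity. If $n_F\ge1$ then $p>p_+$, so every $\beta_j$ is less than $\beta_H$. The sum in (6) is then either empty or larger than $1/\beta_H$. Thus the ungraded sum rule fails on these rays for all $n_F\ge1$. From now on we keep the grading.

**Interacting gauge theories**—We take the scalars to be conformally coupled, and allow the Yukawa term and the potential

$$
\tfrac12g_{\rm YM}\,\rho^i_{IJ}f^{abc}\phi^a_i\psi^{bI}\psi^{cJ}+{\rm h.c.},\qquad
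\tfrac18g_{\rm YM}^2\,Q_{ijkl}f^{abe}f^{cde}\phi_i^a\phi_j^b\phi_k^c\phi_l^d .
$$

Fields are canonically normalized and $f^{acd}f^{bcd}=N\delta^{ab}$. The tensor $\rho$ is antisymmetric in $IJ$, and $Q_{ijkl}$ is antisymmetric in $ij$ and in $kl$. Define

$$
Y=\tfrac12\sum|\rho^i_{IJ}|^2,\qquad Q=\sum Q_{ijij},\qquad b=\tfrac{11}3-\tfrac23n_F-\tfrac16n_S .
$$

For $\mathcal N=1,2,4$ super-Yang-Mills theory, $(n_F,n_S,Y,Q)$ is $(1,0,0,0)$, $(2,2,2,2)$ and $(4,6,12,30)$ respectively.

We use three published results. First, the order $\lambda$ energy shifts on $S^3$ are the one-loop anomalous dimensions [9,10]. So $\omega=\omega_0+\frac{\lambda}{4\pi^2}\delta$, where $\delta$ is an eigenvalue of a spin chain Hamiltonian $\sum_i\mathcal H_{i,i+1}$. Put $X(\beta)=\sum(-1)^F\delta\,e^{-\beta\omega_0}$. The order $\lambda$ term in (2) is $\frac{\lambda}{8\pi^2}\partial_\beta(\beta X)$. The operation $X\mapsto\partial_\beta(\beta X)$ multiplies $\hat X$ by $1-s$, so

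$$
C=\frac{\lambda}{8\pi^2}\,\mathrm{FP}\,X.\tag{7}
$$

Second, Spradlin and Volovich [8] showed that

$$
X=\sum_{k\ge1}\varphi(k)\,\frac{D}{p}(k\beta)+\sum_{\substack{k,l\ge1\\ \gcd(k,l)=1}}P(x^k,x^l).\tag{8}
$$

The direct trace $D=\mathrm{Str}\,[\mathcal H\,x^{m+n}]$ and the exchange trace $P(x_1,x_2)=\mathrm{Str}\,[\mathcal P\mathcal H\,x_1^mx_2^n]$ run over two letters with energies $m$ and $n$. Here $\mathcal P$ is the graded permutation.

Third, the one-loop dilatation operator is $-1/\pi$ times the phase-space convolution with the tree-level $2\to2$ amplitude, plus the infrared anomalous dimension [12]. To write this out, represent a letter of energy $m$ by $m+h-1$ left-handed and $m-h-1$ right-handed doublet oscillators [13]. Let $\Omega(\sigma)$ rotate the oscillators of the two sites into each other by an angle with cosine $\sqrt\sigma$, and then project onto the original helicities. The traces involve only the blocks that preserve the species at each site:

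$$
\begin{aligned}
\mathcal H_{AB}&=\gamma_A+\gamma_B+\frac12\int_0^1 d\sigma\Big[\frac1{1-\sigma}-\mathcal A_{AB}\,\Omega(\sigma)\Big],\\
(\mathcal P\mathcal H)_{AB}&=2\gamma_A\delta_{AB}\,\Omega(0)+\frac12\int_0^1 d\sigma\Big[\frac{\delta_{AB}\,\Omega(0)}{\sigma}-\tilde{\mathcal A}_{AB}\,\Omega(\sigma)\Big].
\end{aligned}\tag{9}
$$

Here $\mathcal A$ and $\tilde{\mathcal A}$ are the elastic amplitudes with color orders $122'1'$ and $121'2'$. The $\gamma_A$ are collinear anomalous dimensions. Their gauge parts are $-b/8$, $-3/8$ and $-1/2$ for gluons, fermions and scalars.

Let $\mu=|h_1-h_2|$ and $\eta=h_1+h_2$. Summed over flavors, $\mathcal A=n_{h_1}n_{h_2}\sigma^\mu/(1-\sigma)-c$. Up to parity and exchange of the sites, the cases are:

| $(h_1,h_2)$ | $c$ | $\tilde{\mathcal A}$ |
|---|---|---|
| $(1,h)$ | $0$ | $n_h\sigma^{-h}$ |
| $(\frac12,\frac12)$ | $Y$ | $n_F/\sigma+Y$ |
| $(\frac12,-\frac12)$ | $n_F\sigma$ | $n_F\sigma+Y$ |
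| $(\frac12,0)$ | $Y\sigma^{1/2}$ | $Y(\sigma^{1/2}+\sigma^{-1/2})$ |
| $(0,0)$ | $n_S\sigma+\frac12(n_S^2-n_S+Q)$ | $n_S(\sigma^{-1}-1+\sigma)+Q$ |

This table can be read off from the $\mathcal N=4$ superamplitude. There both $(1-\sigma)\mathcal A$ and $\sigma\tilde{\mathcal A}$ equal the coefficient of $u^{2-2h_1}v^{2-2h_2}$ in $[1+\sqrt\sigma(u+v)+uv]^4$, with one factor for each $SU(4)$ index. Amplitudes with a gluon, or with a single flavor, do not involve $\rho$ or $Q_{ijkl}$, so they take their $\mathcal N=4$ values. Gluon exchange between different flavors contributes only to $\mathcal A$. It gives $\sigma^\mu/(1-\sigma)$, with an extra $-\frac12$ for two scalars.

The remaining terms are linear in $\rho\bar\rho$ or $Q_{ijkl}$. The only flavor invariants of this kind are $Y$ and $Q$, so $\mathcal N=4$ fixes their coefficients. The same argument, with $\gamma_A=0$ in $\mathcal N=4$, gives

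$$
z_\gamma:=\sum_A\epsilon_A\gamma_Az_{|h_A|}=-\tfrac14\big[b\,z_1-(3n_F-Y)z_{1/2}+(2n_S-Y)z_0\big].\tag{10}
$$

**$T$-reflection and the direct trace**—The product of two letters contains one conformal multiplet for each $j=\mu,\mu+1,\dots$ [13]. On it, $\Omega$ acts as the Wigner function $d^j_{\mu\mu}$, with $\cos\theta=2\sigma-1$. The character of the multiplet is

$$
\chi_j=g^2x^j\big[(j+1)^2-\eta^2-x(j^2-\eta^2)\big]=U_j-U_{j+1},\qquad U_j=z_{(j+\eta)/2}\,z_{(j-\eta)/2}.
$$

The only exception is $j=0$, $|\eta|=2$, where the integral in $\mathcal H$ vanishes anyway.

For $\mathcal A=\sigma^\mu/(1-\sigma)$, that integral term is $\frac12(H_{j+\mu}+H_{j-\mu})$, with $H_n$ the harmonic numbers. Summation by parts gives

$$
\sum_j\tfrac12(H_{j+\mu}+H_{j-\mu})\chi_j=\sum_{i\ge1}\frac{U_{i+\mu}+U_{i-\mu}}{2i}+\sum_{i=1}^{2\mu}\frac{U_\mu-U_{i-\mu}}{2i}.\tag{11}
$$

Let $\xi=g\sum_A\epsilon_Ax^{h_A}$, which is even in $\beta$. By (5), $\sum_A\epsilon_Az_{i/2\pm h_A}=x^{i/2}(i\xi-p)$. So the infinite sum on the right of (11), added over all pairs of species, is $\sum_ix^i(i\xi-p)^2/i$.

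The last four rows of the table add, through $c$, the terms $\frac Y2\chi_0$, $\frac{n_F}6\chi_1$, $\frac Y4\chi_{1/2}$ and $\frac{n_S}{12}\chi_1+\frac{n_S^2+Q}4\chi_0$. Their signed multiplicities are $2,2,-4,1$. Writing $\ell=-\log(1-x)$, we obtain

$$
D=p^2\ell+(1-\kappa)\,\xi p+g\xi^2+2z_\gamma z+D_1,\tag{12}
$$

where $D_1$ collects these terms and the finite sums in (11):

$$
\begin{aligned}
D_1={}&\tfrac b2(z_1^2-z_{1/2}^2)-(3n_F-Y)(z_1-z_0)z_{1/2}\\
&+(2n_S-Y)(z_1z_0-z_{1/2}^2)+\tfrac14(n_S^2+Q-4n_F^2-2)\,g^2 .
\end{aligned}
$$

The odd part of $z_1^2$ is $z_1-\frac12$, and the odd part of $z_1z_h$ is $z_h/2$ for $h=0,\frac12$. Comparing with (10), we see that $D_1+2z_\gamma$ is even. Also $\ell=\beta/2-\log\beta+\text{even}$. Therefore

$$
\frac Dp=\frac{\beta p}2+\xi+\frac b4-p\log\beta+\text{odd},\tag{13}
$$

where the last term is a Laurent series. The logarithm multiplies only odd powers of $\beta$, so it does not affect the finite part.

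Now $p=\sum_A\epsilon_A(-2/\beta^3+h_A^2/\beta)+O(\beta)$ and $\xi=\sum_A\epsilon_A(\beta^{-2}+\frac12h_A^2-\frac1{12})+O(\beta^2)$. The first two terms of (13) thus tend to $\sum_A\epsilon_A(h_A^2-\frac1{12})=b/2$, which is the Nielsen-Hughes form of the beta function [14]. We conclude that

$$
\mathrm{FP}\,\frac Dp=\frac{3b}4 .\tag{14}
$$

**The exchange trace**—By (9),

$$
P(x_1,x_2)=2z_\gamma(x_1x_2)-\tfrac12\sum_{m,n}J(m,n)\,x_1^mx_2^n .\tag{15}
$$

The symmetric array $J$ is obtained by summing $\tilde{\mathcal A}$ over helicities with the signs $\epsilon_A\epsilon_B$, and replacing each power $\sigma^k$ by

$$
I^k_{h_1h_2}=\int_0^1d\sigma\,\sigma^k\,\tau_+\tau_-,\qquad \tau_\pm=\tau_{m\pm h_1,\,n\pm h_2}.
$$

Any pole at $\sigma=0$ is subtracted as in (9). Here $\tau_{K,L}$ is the trace of $\Omega$ over one type of doublet, with $K-1$ and $L-1$ quanta on the two sites.

Under Lorentz rotations and rotations of the sites, these oscillator states fall into representations $(j,j)$. Thus

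$$
\tau_{K,L}=\sum_{j=\nu}^{\Sigma-1}(2j+1)\,d^j_{\nu\nu},\qquad \nu=\tfrac12|K-L|,\quad \Sigma=\tfrac12(K+L).
$$

This has the form $\sum_{w\in V}t_w\sigma^{w-1}$, where $V=\{\nu+1,\dots,\Sigma\}$ and $\sum_wt_w=KL$. Its Mellin transform is $\sum_wt_w/(v+w-1)$. By orthogonality of the $d^j_{\nu\nu}$, the transform equals 1 for $v\in V$. These facts determine it:

$$
\int_0^1d\sigma\,\sigma^{v-1}\tau_{K,L}=1-\Pi(v),\qquad
\Pi(v)=\prod_{w\in V}\frac{v-w}{v+w-1}=\frac{\Gamma(v-\nu)\Gamma(v+\nu)}{\Gamma(v-\Sigma)\Gamma(v+\Sigma)}.\tag{16}
$$

Since $\Pi(1-v)=1/\Pi(v)$, the coefficient $t_w$ is the residue of $1/\Pi$ at $w$. Expanding $\tau_-$ and integrating each term against $\tau_+$ gives

$$
I^k_{h_1h_2}=(m-h_1)(n-h_2)-\sum_{v\in V_-}\mathrm{Res}\,\frac{\Pi_+(v+k)}{\Pi_-(v)}.
$$

For $h_1\ge h_2$, with $d=\frac12(m-n)$, $S=\frac12(m+n)$ and $(y)_k=\Gamma(y+k)/\Gamma(y)$,

$$
\frac{\Pi_+(v+k)}{\Pi_-(v)}=\frac{(v-d+\frac\mu2)_{k-\mu}\,(v+d-\frac\mu2)_{k+\mu}}{(v-S+\frac\eta2)_{k-\eta}\,(v+S-\frac\eta2)_{k+\eta}} .
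$$

In our cases only the poles at $v=d-\frac\mu2+1$ and $v=S$ can contribute. For unequal spins, with $\Theta=1$ if $m>n$ and $\Theta=0$ otherwise, we get

$$
\begin{aligned}
I^{-1/2}_{1,1/2}&=(m-1)(n-\tfrac12)-\Theta\,\frac{n^2-\frac14}{m}, &
I^{1/2}_{1/2,0}&=(m-\tfrac12)n,\\
I^{1/2}_{1,-1/2}&=(m-1)(n+\tfrac12)-\Theta\,\frac{(m-n)^2-\frac14}{m}, &
I^{-1/2}_{1/2,0}&=(m-\tfrac12)n+\Theta n,\\
I^0_{1,0}&=(m-1)n+\Theta\,\frac{n(m-n)}m .
\end{aligned}
$$

For equal spins $h$ and $m>n$ we get

$$
\begin{aligned}
I^{-1}_{h,h}&=(m-h)(n-h)+\frac{(-1)^{2h}q_h}{m-n},\\
I^{1}_{h,-h}&=(m+h)(n-h)-\frac{q_h}{m+n},\\
I^0_{h,\pm h}&=(m\mp h)(n-h)\qquad(h=0,\tfrac12),
\end{aligned}
$$

where $q_0=mn$, $q_{1/2}=n^2-\frac14$ and $q_1=(n^3-n)/m$.

The last two lines also hold at $m=n$. In the first, the constant term of $\tau_-$ then multiplies the finite part of (16) at $v=0$, which gives

$$
I^{-1}_{h,h}(m,m)=(m-h)^2-(-1)^{2h}(m^2-h^2)(H_{m+h}+H_{m+h-1}).
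$$

Define $L_h=q_h\big[\frac{(-1)^{2h}}{m-n}-\frac1{m+n}\big]$. Write B for a positive integer energy and F for a positive half-odd one. For $m\ge n$, adding up the helicities gives

$$
J=\begin{cases}
(4+5n_S+Q)\,mn-(4+2n_S)\,m-2n_S\,\dfrac{n^2}m+n_SL_0+2L_1 & \text{BB},\\[2mm]
-4(n_F+Y)\,mn+2(n_F+Y)\,m+4n_F\,\dfrac{n^2-\frac14}m & \text{BF},\\[2mm]
-4(n_F+Y)\,mn+4n_F\,m & \text{FB},\\[1mm]
4(n_F+Y)\,mn-2(n_F+Y)\,m+2n_FL_{1/2} & \text{FF}.
\end{cases}\tag{17}
$$

On the diagonal, the $L_h$ in (17) stand for

$$
\begin{aligned}
L_0&=-\tfrac m2-2m^2E_m,\\
L_{1/2}&=\tfrac{m-1}2+\tfrac1{8m}+2(m^2-\tfrac14)E_m,\\
L_1&=1-\tfrac{5m}2+\tfrac3{2m}-2(m^2-1)E_m .
\end{aligned}\tag{18}
$$

Here $E_m$ is the sum of $1/n$ over integers $0<n\le m$, with half weight at $n=m$. We write $O_m$ for the same sum over half-odd $n$.

These traces pass several checks. In $\mathcal N=4$ they begin as $D=\frac{33}2x^2$ and $P=-\frac{27}2x_1x_2$, and (12), with the fermion signs removed, gives the Hagedorn shift $\delta\log T_H=\lambda/8\pi^2$. All three agree with [8]. In Yang-Mills theory they give $X=8x^4+32x^5+\cdots$. This matches the two scalars with $\delta=-\frac{11}6$, the ten spin-two chiral states with $\delta=\frac76$, the protected stress tensor, and their first descendants.

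**Vacuum energy**—We now take the finite part of (8). By (4) and (14), the first sum gives $b/8$. The first term of (15) contributes $2\sum_{k\ge2}\varphi(k)z_\gamma(x^k)$, whose finite part is $2(\frac16-1)(-\frac b8)=\frac{5b}{24}$. For the second term, define

$$
\Phi(s)=\sum_{m,n}J(m,n)\sum_{k,l\ge1}(km+ln)^{-s}.
$$

Restricting to coprime $k,l$ divides this by $\zeta(s)$, and $1/\zeta(0)=-2$ cancels the $-\frac12$ in (15). We will see that $\Phi$ is regular at zero, so

$$
\mathrm{FP}\,X=\frac b3+\Phi(0).\tag{19}
$$

The $mn$ terms in (17) factorize into Lambert series. Up to terms smaller than any power of $\beta$,

$$
\sum_{m\in\rm B}\frac m{e^{\beta m}-1}=\frac{\pi^2}{6\beta^2}-\frac1{2\beta}+\frac1{24},\qquad
\sum_{m\in\rm F}\frac m{e^{\beta m}-1}=\frac{\pi^2}{6\beta^2}-\frac1{48}.\tag{20}
$$

They therefore contribute $[4+5(n_F+n_S)+5Y+Q]/576$ to $\Phi(0)$.

Each other term $t(m,n)$ of (17) contributes $\sum_mm^{-s}S_m[f_s]$ to $\Phi(s)$, where

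$$
S_m[f]=2\sum_{n<m}t(m,n)f(n/m)+t(m,m)f(1),\qquad f_s(r)=\sum_{k,l\ge1}(k+lr)^{-s}.
$$

With $B(y)=y/(e^y-1)$ we have $rf_s(r)=\Gamma(s)^{-1}\int_0^\infty dy\,y^{s-3}B(y)B(ry)$. So $rf_s(r)$ is smooth on $0\le r\le1$ and holomorphic in $s$ away from $s=1,2$. Taylor expansion of the integrand, and the identity $f_s(r)=r^{-s}f_s(1/r)$, give

$$
f_0(r)=\frac14+\frac1{12}\Big(r+\frac1r\Big),\qquad f_s'(1)=-\frac s2f_s(1).\tag{21}
$$

We cannot simply replace $f_s$ by $f_0$, because a term of order $s/m$ in $S_m$ meets the pole of $\zeta(1+s)$. To find such terms, split $t$ into pieces $m^a\,\hat t(n/m)$ with $a=\pm1$. The function $u=\hat t f_s$ has expansions $\sum_{i\ge-1}u_ir^i$ and $\sum_{i\ge-1}\tilde u_i(1-r)^i$ at the two endpoints. The Euler-Maclaurin formula with singular endpoints [15] states that

$$
\sum_{0<n<m}u(n/m)\sim m(A_0+A_1\log m)+\sum_{i\ge0}\frac{u_i\,\zeta(-i,\alpha)+\tilde u_i\,\zeta(-i,\tilde\alpha)}{m^i},
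$$

where $\alpha,\tilde\alpha\in\{\frac12,1\}$ are the smallest values of $n$ and $m-n$. The coefficients are holomorphic in $s$, and the remainders are locally uniform in $s$.

Since $\zeta(-2,\alpha)=0$, the pieces with $a=1$ give no $1/m$ term. For $a=-1$ the lower endpoint gives none either. Indeed, either $n$ is half-odd and $\zeta(0,\frac12)=0$, or $t=L_1$ and $u_0=0$. The upper endpoint contributes only if $m-n$ is an integer, that is, for $L_1$ and $L_{1/2}$.

For these two, $\hat t=c_{-1}/(1-r)+c_0+O(1-r)$, with $(c_{-1},c_0)=(-1,\frac32)$ and $(\frac14,\frac18)$ respectively. The upper endpoint contributes $[c_{-1}f_s'(1)-c_0f_s(1)]/m$ to $S_m$. The diagonal (18) contributes $c_0f_s(1)/m$, because $E_m-\log m$ has an expansion in even powers of $1/m$. The net $1/m$ term is $c_{-1}f'_s(1)/m$.

All other terms are $O(m^{-2})$ or nonnegative powers of $m$, possibly times $\log m$. Their Dirichlet series are regular at $s=0$. By (21), $\Phi$ is regular there too, and $t$ contributes

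$$
\sum_mm^{-s}S_m[f_0]\Big|_{s=0}-\frac5{24}\,c_{-1}\tag{22}
$$

to $\Phi(0)$, with $c_{-1}=0$ except in the two cases above.

The finite sums $S_m[f_0]$ follow from partial fractions and are listed in the table below. To sum them over $m$, note that $\sum_mE_mx^m$ equals $\kappa\ell/2$ for $m\in\rm B$ and $\sqrt g\,\ell$ for $m\in\rm F$. The factors $\kappa$ and $\sqrt g$ are odd, so even powers of $\beta$ come only from the $\beta/2$ in $\ell$. They are $\frac12+\frac{\beta^2}{24}+\cdots$ and $\frac12-\frac{\beta^2}{48}+\cdots$ respectively. For $O_m$, $\ell$ is replaced by $\log\coth(\beta/4)$, and no even powers occur. The zeta-regularized sums of $(1,\,m,\,m^2,\,E_m,\,m^2E_m,\,O_m,\,m^2O_m)$ are thus

$$
{\rm B}:\ \big(-\tfrac12,-\tfrac1{12},0,\tfrac12,\tfrac1{12},0,0\big),\qquad
{\rm F}:\ \big(0,\tfrac1{24},0,\tfrac12,-\tfrac1{24},0,0\big).
$$

| $m,n$ | $t$ | $S_m[f_0]$ | value of (22) |
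|---|---|---|---|
| BB | $m$ | $\frac7{12}m^2-\frac m4+\frac16m^2E_m$ | $\frac5{144}$ |
| BB | $n^2/m$ | $\frac7{24}m^2+\frac18$ | $-\frac1{16}$ |
| BB | $L_0$ | $-\frac76m^2+\frac5{12}m+\frac1{12}m^2(O_m-E_m)$ | $-\frac1{24}$ |
| BB | $L_1$ | $-\frac74m^2+\frac5{12}m+\frac43+\frac1{12}(m^2-1)(O_m-E_m)$ | $-\frac23+\frac5{24}$ |
| BF | $m$ | $\frac7{12}m^2+\frac16m^2O_m$ | $0$ |
| BF | $(n^2-\frac14)/m$ | $\frac1{24}(7m^2-5-O_m)$ | $\frac5{48}$ |
| FB | $m$ | $\frac7{12}m^2-\frac m4-\frac1{48}+\frac16m^2E_m$ | $-\frac5{288}$ |
| FF | $m$ | $\frac7{12}m^2+\frac1{48}+\frac16m^2O_m$ | $0$ |
| FF | $L_{1/2}$ | $\frac76m^2-\frac5{12}m-\frac16+\frac1{12}O_m-\frac1{12}(m^2-\frac14)(O_m-E_m)$ | $-\frac1{32}-\frac5{96}$ |

With the coefficients in (17), the last column adds up to $(-76+13n_F+n_S)/72$. Then (19) becomes

$$
\mathrm{FP}\,X=\frac{4+5(n_F+n_S)+5Y+Q}{576}+\frac{4-n_F-n_S}{24}.\tag{23}
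$$

Inserting this in (7) gives (1), independently of the ray.

In Yang-Mills theory, where $\lambda\simeq24\pi^2/[11\log(1/\Lambda R)]$, the first-order result is

$$
C=\frac{25\,\lambda}{1152\,\pi^2R}\simeq\frac{25}{528\,R\,\log(1/\Lambda R)} .
$$

For $\mathcal N=1,2,4$ super-Yang-Mills theory the bracket in (1) is $81$, $36$ and $0$. The last value is what one expects from the non-renormalization of the $\mathcal N=4$ trace anomaly. We did not impose it, and it tests all of the sums above, including the $c_{-1}$ term in (22).

The quartic divergence comes from the same formulas. By (13) the direct trace has no $\beta^{-4}$ term, and only the $mn$ terms of (17) give $\Phi$ a pole at $s=4$. Using (20) and $\zeta(2)^2/\zeta(4)=\frac52$, we find

$$
C(\beta)\supset\frac{15\lambda}{32\pi^2}\,\big(4-4n_F+5n_S-4Y+Q\big)\,\frac{R^3}{\beta^4}.\tag{24}
$$

This vanishes in all three supersymmetric theories. In Yang-Mills theory it corresponds to a pressure $\lambda T^4/144$, which is the $N^0$ part of the standard two-loop pressure $-(N^2-1)\lambda T^4/144$. For adjoint QCD with $n_F\ge2$ it is nonzero, which is in tension with the all-orders cancellation of the volume term argued for in [16].

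**Conclusions**—The vanishing of the Casimir energy of confining large $N$ gauge theories does not survive gauge interactions. The first correction is (1), and it is nonzero for every adjoint matter content unless Yukawa or quartic couplings are tuned against it. The quartic divergence also returns in general. So the cancellation found in [1] cannot follow from confinement and large $N$ alone.

$T$-reflection still has a role at order $\lambda$. It reduces the contribution of the direct trace, which carries all the Hagedorn singularities, to a multiple of the beta function. The exchange trace is not constrained in this way, and $C$ can be nonzero even when $b=0$.

Our result concerns the spectral sum (2), to first order in $\lambda$. As at zero coupling, a finite curvature-squared counterterm could be added to the vacuum energy, but it would not change this sum. It would be interesting to know whether the $\mathcal N=4$ cancellation persists at order $\lambda^2$, and whether the other theories for which (1) vanishes share any further structure.

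**References**

[1] G. Başar, A. Cherman, D. A. McGady and M. Yamazaki, Phys. Rev. Lett. **114**, 251604 (2015), arXiv:1408.3120.

[2] B. Sundborg, hep-th/9908001; O. Aharony, J. Marsano, S. Minwalla, K. Papadodimas and M. Van Raamsdonk, hep-th/0310285.

[3] G. Başar, A. Cherman, D. A. McGady and M. Yamazaki, arXiv:1406.6329; D. A. McGady, arXiv:1711.07536.

[4] G. Başar, A. Cherman and D. A. McGady, arXiv:1409.1617.

[5] G. Başar, A. Cherman, K. R. Dienes and D. A. McGady, arXiv:1512.07918.

[6] A. Cherman, D. A. McGady and M. Yamazaki, arXiv:1512.09119.

[7] J.-B. Bae, E. Joung and S. Lal, arXiv:1607.07651 and arXiv:1708.04644.

[8] M. Spradlin and A. Volovich, hep-th/0408178. Our (8) is the graded form of their Eq. (3.35).

[9] O. Aharony, J. Marsano and M. Van Raamsdonk, hep-th/0608156.

[10] M. Mussel and R. Yacoby, arXiv:0909.0407.

[11] S. Giombi, I. R. Klebanov and A. A. Tseytlin, arXiv:1402.5396.

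[12] B. I. Zwiebel, arXiv:1111.0083; S. Caron-Huot and M. Wilhelm, arXiv:1607.06448, Eqs. (2.7) and (2.16)–(2.18).

[13] N. Beisert, hep-th/0307015; N. Beisert, G. Ferretti, R. Heise and K. Zarembo, hep-th/0412029; F. A. Dolan, hep-th/0508031.

[14] R. J. Hughes, Phys. Lett. B **97**, 246 (1980); N. K. Nielsen, Am. J. Phys. **49**, 1171 (1981).

[15] A. Sidi, Math. Comp. **81**, 2159 (2012).

[16] A. Cherman, M. Shifman and M. Ünsal, arXiv:1812.04642.
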